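\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\st}{\mathsf t}
\newcommand{\sz}{\mathsf z}
\newcommand{\sw}{\mathsf w}
\newcommand{\col}{\mathsf c}
\newcommand{\br}{\bar r}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Closed Lagrangian F-stable self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang proved that a closed Lagrangian self-shrinker with $b_1\geq2$ is Lagrangian F-unstable. They asked whether any closed Lagrangian self-shrinker of dimension greater than one is Lagrangian F-stable. We show that $\C^n$ contains infinitely many such self-shrinkers for every $n\geq19$. More generally, we construct closed orientable Hamiltonian F-stable self-shrinkers in these dimensions with any prescribed $b_1\geq1$ and arbitrarily large entropy.
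\end{abstract}

\maketitle

\section{Introduction}

An immersed submanifold $\Sigma^n$ of Euclidean space is a self-shrinker if
$$H=-\tfrac12x^\perp .$$
Self-shrinkers model the singularities of mean curvature flow. They are the critical points of $F_{0,1}$, where
$$F_{x_0,t_0}(\Sigma)=(4\pi t_0)^{-\frac n2}\int_\Sigma e^{-\frac{|x-x_0|^2}{4t_0}}d\mu .$$
The supremum of $F_{x_0,t_0}(\Sigma)$ over $x_0$ and $t_0$ is the entropy. Following Colding and Minicozzi \cite{CM}, one calls $\Sigma$ F-stable if every variation of $\Sigma$ can be accompanied by a variation of $(x_0,t_0)$ so that $F''\geq0$. They showed that the round sphere is the only closed embedded F-stable hypersurface. For higher codimension see \cite{ALW,LeeLue}.

For Lagrangian submanifolds of $\C^n$, normal fields correspond to $1$-forms. Allowing only closed forms gives Lagrangian F-stability, and allowing only exact forms gives Hamiltonian F-stability. Let $\Delta_f=\Delta-\frac12x^\top\cdot\nabla$ be the twisted Laplacian. Smoczyk observed that a closed Lagrangian self-shrinker has $b_1\geq1$, and Li and Zhang proved the following.

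\begin{theorem}[{\cite[Theorems 1.1--1.3]{LZ}}]\label{LZ}
Let $\Sigma$ be a closed orientable Lagrangian self-shrinker in $\C^n$, $n\geq2$.
\begin{itemize}
\item[(1)] If $b_1\geq2$, then $\Sigma$ is Lagrangian F-unstable.
\item[(2)] If $b_1=1$, then Lagrangian and Hamiltonian F-stability are equivalent.
\item[(3)] $\Sigma$ is Hamiltonian F-stable exactly when every eigenfunction of $-\Delta_f$ with eigenvalue in $(0,1)$ is linear.
\end{itemize}
\end{theorem}

They asked whether a closed Lagrangian F-stable self-shrinker of dimension greater than one exists, that is, whether the hypothesis in (1) is needed. They also asked for Hamiltonian F-stable examples other than the Clifford torus. We answer both questions in all large dimensions.

\begin{theorem}\label{main}
Let $n\geq19$ and $b\geq1$. There are closed, connected, orientable, smoothly immersed Lagrangian self-shrinkers in $\C^n$ with $b_1=b$ and arbitrarily large entropy which are Hamiltonian F-stable. The eigenvalues of $-\Delta_f$ in $[0,1]$ are $0$, $\frac12$ and $1$. The eigenspaces consist of the constants, the linear functions and the traceless Hermitian forms, respectively.
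\end{theorem}

\begin{corollary}\label{cor1}
For every $n\geq19$ there are infinitely many closed orientable Lagrangian F-stable self-shrinkers in $\C^n$, and their entropies are unbounded.
\end{corollary}

Define the Lagrangian F-index to be the index of the quadratic form on closed $1$-forms obtained by maximizing $F''$ over the variations of $(x_0,t_0)$. The proof of Theorem \ref{LZ}(1) shows that this index is at least $b_1-1$. That bound is also optimal.

\begin{corollary}\label{cor2}
For all $n\geq19$ and $b\geq1$ there are closed Lagrangian self-shrinkers in $\C^n$ with $b_1=b$ and Lagrangian F-index $b-1$.
\end{corollary}

We do not decide the dimensions $3\leq n\leq18$, nor whether there are embedded examples.

Let us mention the closest related work. Lee and Lue \cite{LeeLue} showed that some of Anciaux's closed examples are Lagrangian F-unstable, and Yang \cite{Yang} obtained spectral criteria for complete self-shrinkers. Braxton, Lee and Zhu \cite{BLZ} proved that a noncompact Lagrangian M\"obius band in $\C^2$ is F-stable. T.-K. Lee and Y.-I. Lee \cite{LeeLee} proved that the plane is the only oriented Lagrangian self-shrinker of finite entropy in $\C^2$ which is F-stable under all variations. To our knowledge, no closed Lagrangian F-stable example of dimension greater than one was known.

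Our examples are unions of Hopf circles through minimal Legendrian submanifolds of the sphere. We join many rotated copies of one minimal Legendrian submanifold by small necks. There are so many necks that a function of bounded energy is nearly a function on the ambient sphere, and the limiting spectrum has the gap required by Theorem \ref{LZ}(3). However, the necks make $b_1$ very large.

We remove this homology by attaching great spheres along closed curves that run through the necks. Each curve is long and evenly distributed in its sphere, so the sphere creates no small eigenvalue. The curves themselves need further necks. To close this circle we replace the copies by large abelian covers, in which one neck can serve many curves.

The necks are those of Lawlor \cite{Lawlor}. For their use in gluing see \cite{Butscher,Joyce}, and for gluing in the sphere see \cite{HK}. Their degeneration to a branched double cover was studied by Yan \cite{Yan}. The spectral effect of many small necks is the one known from \cite{RT,Kh,AP}.

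Section 2 describes the local models, and Section 3 chooses the necks and the curves. Section 4 builds an approximate solution and estimates its spectrum. Section 5 perturbs it to an exact solution and proves the results stated above.

\section{Minimal Legendrian submanifolds and local models}

In this section we fix notation and describe the pieces that will be glued. Throughout,
$$n\geq19,\quad m=n-1,\quad k=n-2,\quad G=SU(n),\quad \Sp=S^{2n-1},\quad \jb t=\sqrt{1+t^2}.$$
Distances in $G$ are measured in the operator norm.

We shall construct Legendrian immersions $M^m\to\Sp/\Z_n$, where $\Z_n$ is the center of $G$. We write $\tilde M\to\Sp$ for the induced $\Z_n$-cover. A function on $\tilde M$ has \emph{class} $j$ if $u(\zeta y)=\zeta^ju(y)$ for $\zeta\in\Z_n$.

The Legendrian angle $\theta\in\R/\pi\Z$ is the Lagrangian angle of the cone, and $J\nabla\theta$ is the mean curvature in $\Sp$. Under the variation $2uJx+J\nabla u$ the angle changes at the rate
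$$\cL u=\Delta u+2nu .$$
Let $\cK$ be the space of functions $x^*\xi x$ with $\xi$ traceless Hermitian. These generate the motions by $G$, so $\cL\cK=0$ on a minimal Legendrian submanifold.

Let $\mathcal E(U)$ be the mean over $\Sp$ of $\frac12|\nabla^hU|^2$, where $\nabla^h$ is the gradient along the contact planes. Spherical harmonics of bidegree $(p,q)$ have class $p-q$, and they are eigenfunctions of $\mathcal E$ with eigenvalue
\begin{equation}\label{limit}
\tfrac12\big[(p+q)(p+q+2m)-(p-q)^2\big]=2pq+m(p+q).
\end{equation}

\subsection{Two minimal Legendrian submanifolds}
Let $o=n^{-1/2}(1,1,\sqrt k,0,\dots,0)$. Its stabilizer $SU(m)$ acts on the contact plane $\C^m=o^\perp$. For $a=1,2$ let $T_a\subset G$ be the diagonal circle with weight $1-n$ on the $a$-th coordinate and weight $1$ on the others. Let $Z_a$ be its centralizer, and put $T=T_1\times T_2$. Let $SO(k)$ act on the last $k$ coordinates. The orbit of $o$ under $T\times SO(k)$ gives a Legendrian immersion of the Riemannian product
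$$P=T\times S^{k-1}.$$
Its angle is constant, and we normalize all angles so that this constant is $0$.

Put $\Pi=T_oP$ and let $e_a$ be the unit tangent vector of $T_ao$. Choose an orthonormal basis $e_0,f_1,\dots,f_k$ of $\Pi$ such that $f_1,f_2$ span the same plane as $e_1,e_2$. Choose positive numbers $\phi_1,\dots,\phi_k$ with sum $\pi$, distinct except that $\phi_1=\phi_2$. Let $S$ be the great Legendrian sphere through $o$ tangent to
$$\Pi_S=\operatorname{span}_\R(e_0,e^{i\phi_1}f_1,\dots,e^{i\phi_k}f_k).$$
Its angle is $0$. We write $SO(S)\subset G$ for its rotation group.

\begin{lemma}\label{rot}
For small $\eta>0$ and $a=1,2$ there are $z_a=I+O(\eta)\in SO(S)$, fixing $o$ and $e_a$, and a unit vector $\nu\in\Pi\cap e_a^\perp$ with $\nu\cdot e_0=k^{-1/2}+O(\eta)$, such that:
\begin{itemize}
\item[(1)] $z_a\Pi=e^{i\eta W}\Pi$, where $We_a=0$ and $W=I-k\nu\nu^T$ on $e_a^\perp\cong\C^k$;
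\item[(2)] $z_ae_0\neq e_0$, and $e_a,e_{3-a},z_ae_{3-a}$ are independent over $\C$;
\item[(3)] $z_1,z_2$ and the stabilizer $SO(k-1)\subset SO(k)$ of $o$ generate a dense subgroup of $SU(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\phi_1=\phi_2$, we may assume $f_1=e_a$. In the basis $e_0,f_2,\dots,f_k$ of $e_a^\perp$ the two planes are $\R^k$ and $D\R^k$, where $D$ is diagonal and $D^2$ has simple eigenvalues.

The eigenvalues of the symmetric unitary matrix $D^{-1}e^{2i\eta W}D^{-1}$ are those of $D^{-2}$ multiplied by $\exp(2i\eta(1-k\nu_j^2)+O(\eta^2))$. Their product is constant. The map $\nu\mapsto(1-k\nu_j^2)_j$ is a local diffeomorphism from the unit sphere to a hyperplane at $k^{-1/2}(1,\dots,1)$. By the implicit function theorem we can choose $\nu$ so that the eigenvalues do not change. The two matrices are then conjugate by a real orthogonal matrix $I+O(\eta)$, which gives (1). Moreover $\operatorname{Im}z_a=\eta W+O(\eta^2)$, which gives (2).

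The Lie algebra of the closed group generated by $z_a$ and $SO(k-1)$ is an $SO(k-1)$-submodule of
$$\mathfrak{su}(k)=\mathfrak{so}(k-1)\oplus i\operatorname{Sym}^2_0\R^{k-1}\oplus\C^{k-1}\oplus\R .$$
It contains $\operatorname{Ad}(z_a)X$ for $X\in\mathfrak{so}(k-1)$, whose imaginary part is $\eta[W,X]+O(\eta^2)$. For generic $X$ this has nonzero components in the second and third summands. So the algebra contains $\mathfrak{su}(k-1)$, hence $\C^{k-1}$, and hence equals $\mathfrak{su}(e_a^\perp)$. These two algebras generate $\mathfrak{su}(m)$.
\end{proof}

\subsection{Lawlor necks}
For $\beta_1,\dots,\beta_k>0$ put $R(t)=t^{-2}(\prod(\beta_j^2+t^2)-\prod\beta_j^2)$ and
$$w_j(y)=\sqrt{\beta_j^2+y^2}\,\exp\Big(i\int_{-\infty}^y\frac{\beta_1\cdots\beta_k\,dt}{(\beta_j^2+t^2)\sqrt{R(t)}}\Big).$$
We recall the following facts \cite{Lawlor,Joyce}. The map $(y,x)\mapsto(w_j(y)x_j)_j$ embeds $\R\times S^{k-1}$ in $\C^k$ as an exact special Lagrangian submanifold. Its ends are graphs of gradients of functions $O(|x|^{2-k})$, with the corresponding derivative bounds, over two planes. Any positive angles with sum $\pi$ occur between these planes. The reflection $y\mapsto-y$ is induced by an antiholomorphic isometry.

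We identify a neck with its Legendrian lift to the Heisenberg group. The two ends then lie at different heights, where height means Reeb time. To \emph{truncate a neck at radius $R$} means to cut off the two functions between $|x|=R/2$ and $|x|=R$. The resulting angle is $O(R^{-k})$, it is supported in two annuli, and its integrals over them are opposite.

We use two necks. The first, $N\subset e_0^\perp$, is fixed, and $N\times\R e_0$ is asymptotic to $\Pi$ at height $0$ and to $\Pi_S$ at a height $A$. We scale it so that it is graphical for $|x|\geq2$.

The second, $N_\eta\subset e_a^\perp$, has parameters $(1,\dots,1,\beta)$, last axis $\nu$, and angles $\eta,\dots,\eta,\pi-(k-1)\eta$. Here $\beta$ is comparable to $\eta$. The product $N_\eta\times\R e_a$ is asymptotic to $\Pi$ at height $0$ and to $z_a\Pi$ at a height $A_\eta=O(\eta)$. Its ends have potentials $O(\eta|x|^{2-k})$ for $|x|\geq2$.

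For these parameters $R-1$ is divisible by $\beta^2+t^2$. Hence $w_k=(-y+i\beta)e^{iO(\beta)}$, and the parametrization is smooth in $\beta$ up to $\beta=0$. There it becomes
$$(y,x)\mapsto\big(\sqrt{1+y^2}\,x_1,\dots,\sqrt{1+y^2}\,x_{k-1},-yx_k\big),$$
a double cover of $\R^k$ branched along $\{y=x_k=0\}$. The line $\R e_0$ lifts to two curves. Each runs from one end to the other and misses the branch set. Fix a compact neighborhood of the branch set which is disjoint from these curves, and call it the \emph{rim}.

Away from the rim, $N_\eta$ has bounded geometry uniformly in $\eta$. On compact sets there it is locally the $1$-jet graph over $\R^k$ of a function of size $O(\eta)$. On the rim the parametrization has bounded derivatives and its differential is bounded below by $c\eta$. Rescaling the domain by $\eta$ and the target by $\eta^2$ shows that the rim has bounded geometry at scale $\eta^2$.

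\subsection{Parameters}
The parameters are chosen in the order
$$\bar\kappa\gg1,\quad\vartheta\ll1,\quad K\gg1,\quad\epsilon\ll1,\quad\kappa\gg1,\quad r\ll1 .$$
They determine
\begin{gather*}
\eta=\epsilon^{2.1},\quad\br=\epsilon r,\quad L=r^{-1/(100k^2)},\quad\ell=Lr,\quad\tau=L^{-50k},\quad\delta=r^3,\\
s=(r^{k-2}/\kappa)^{1/(k-1)},\qquad\bar s=(\br^{k-2}/\bar\kappa)^{1/k}.
\end{gather*}
Note that $\ell/s$, $\ell/\bar s$ and $\delta/\ell^2$ are $o(\tau)$ as $r\to0$.

Constants $C,c$ depend only on $n$ and $\bar\kappa$. Starred constants, and $O_*$, may depend on every parameter except $r$. A number is \emph{polynomial} if it is at most $r^{-C(n)}$.

For $v\in\C^m$ put $X_v=vo^*-ov^*$. Let $X_0\in\mathfrak{su}(n)$ be $i$ on $\C o$ and $-i/m$ on $\C^m$. Near $SU(m)$ we use the coordinates
$$(v,t,\gamma)\mapsto\exp(\ell X_v+\ell^2tX_0)\gamma,\qquad\gamma\in SU(m),$$
and we write $\|g\|=|v|+|t|+|\gamma-I|$. Let $\mathbb G$ be the semidirect product of the Heisenberg group with $SU(m)$. By the Campbell--Hausdorff formula, the multiplication of $G$ in these coordinates differs from that of $\mathbb G$ by $O(\ell)$, with all derivatives on bounded sets. The same holds for the action on $\Sp$ in a Cayley chart at $o$ dilated by $1/\ell$. We write $g'=g\,O(\tau)$ if $\|g^{-1}g'\|=O(\tau)$.

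In this limit $SO(S)$ becomes the Euclidean group of $\Pi_S$. The orbit $Z_ao$ is the hypersurface $|x_a|^2=1/n$, so $Z_a$ becomes the subgroup with Lie algebra
\begin{equation}\label{za}
\mathfrak{su}(e_a^\perp)\oplus\{v:\operatorname{Im}(e_a^*v)=0\}\oplus\R .
\end{equation}
Fix $X_{0,a}$ in the Lie algebra of $Z_a$ with $X_{0,a}o=io$, and put
$$\sz_a=z_a\exp(A_\eta r^2X_{0,a})\in Z_a .$$
Let $\st\in SO(k)$ be the transvection which moves $o$ a distance $\ell$ in the direction $e_0$.

\section{Sheets, necks and polygons}

In this section we decide where the gluing takes place. The outcome, Proposition \ref{design}, is a complex of sheets and necks whose first homology is spanned by curves that nearly lie on copies of $S$. Elements of $G$ are taken modulo $\Z_n$.

\subsection{Sheets}
Let $B=B_1\times\dots\times B_5$ be a product of cyclic groups of distinct prime orders. The orders are polynomial and will be specified in the proof of Proposition \ref{design}; the bounds needed there depend only on $n$ and $r$.

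By \cite{AR} there is a symmetric multiset $\mathcal B\subset B$ of size $O(\log|B|)$ on which every nontrivial character has mean of modulus at most $\frac12$. By Fourier inversion, every element of $B$ is a sum of exactly $l_0=\lceil2\log_2|B|\rceil$ elements of $\mathcal B$. For each \emph{color} $\col\in\{1,2,3,4\}$ fix a generator $b_\col$ of $\prod_{j\neq\col}B_j$.

Partition $G/\Z_n$ into a polynomial number of cells of equal measure and of diameter at most $\delta r^m$ \cite{GL}. An index $x$ consists of a cell and a pair of colors $(\col_1,\col_2)\in\{1,2\}\times\{3,4\}$. Let $g_x$ be a point of the cell. The \emph{sheet} $P_x$ is the connected $B$-cover of $P$ in which $T_a$ has monodromy $b_{\col_a}$. We map it to $\Sp/\Z_n$ by $g_x$.

An \emph{axis} of direction $a$ and color $\col_a$ is a component of the preimage in $P_x$ of a $T_a$-orbit. An axis of color $\col$ is preserved by $B_j$ for $j\neq\col$, and its $B_\col$-translates are distinct.

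Choose a maximal $s$-separated subset of $S^{k-1}$, and discard a point if necessary to make its size even. We call its points \emph{sites}. Match the sites in pairs $\iota\leftrightarrow\iota'$ so that, as $r\to0$, the two members of a uniformly chosen ordered pair become independent in distribution. A random matching does this. For each site choose $h_\iota=(\alpha_\iota,\gamma_\iota)\in T\times SO(k)$ independently and uniformly, subject to $\gamma_\iota o=\iota$.

Next choose a cyclic sequence $\gamma_j\in SO(k)$ of even length with the following properties.
\begin{itemize}
\item $\gamma_{j+1}=\gamma_j\st\,O(\ell/s)$.
\item The points $\gamma_jo$ lie in order on a closed curve whose reach is at least $cs$.
\item For each site there is an even $j(\iota)$ with $\gamma_{j(\iota)+i}=\gamma_\iota\st^i$ for $1\leq i\leq4$. We say that these four indices lie \emph{over the site}.
\end{itemize}
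To obtain it, order the sites cyclically with gaps $O(s)$; this is possible because the cube of a connected graph is Hamiltonian. Join consecutive sites by framed arcs which have bounded geometry at scale $s$ and the prescribed straight ends. Each arc is near boundedly many others and $k-1\geq3$, so general position gives the bound on the reach. Finally subdivide the arcs.

\subsection{Necks}
Let $T_\delta\subset T$ be a grid subgroup of polynomial order and mesh at most $\delta$. We define a graph $\Gamma$ with vertices $v=(x,j,\alpha)$, $\alpha\in T_\delta$. The vertex $v$ has position $(\alpha,\gamma_jo)\in P$, \emph{frame} $g_v=g_x\alpha\gamma_j$, direction $a\equiv j\pmod2$, and color $\col_a$. There are two kinds of edges.
\begin{itemize}
\item A \emph{step} goes from $(x,j,\alpha)$ to $(x,j+1,\alpha')$, where $\alpha'$ is equal or adjacent to $\alpha$. It multiplies the frame by $\st\,o(\tau)$.
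\item A \emph{jump} goes from $v$ to a vertex $v'$ of the same color and direction $a$ whenever $g_{v'}$ is within distance $10\delta$ of $g_v\sz_ay$ for some $y\in Z_a$ with $\|y\|\leq\tau$.
\end{itemize}
A jump changes the sheet, because $z_a\Pi\neq\Pi$. Any element of $G$ is within $\delta$ of the frames of vertices in at least $r^{-m}$ sheets, even if $j$, $\alpha$ and the colors are prescribed.

Let $\Gamma'$ be obtained by replacing each jump by one edge for each $b\in\mathcal B$. Lift every vertex $v$ to a point $\hat v$ of its sheet, using fixed fundamental domains. Steps lift to short geodesics in the sheets. The edge $(v\to v',b)$ lifts to the edges $\hat v+b'\to\hat v'+b+b'$, $b'\in B$.

Such a lifted edge determines a \emph{neck}. This is the pair of axes of direction $a$ through its endpoints, identified with each other by the flow of $T_a$. We call the edge of $\Gamma'$ the \emph{type} of the neck. The necks of a given type and color $\col$ are permuted simply transitively by $B_\col$.

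Some types are distinguished. For each site $\iota$ and each $a$ put
$$\check z_a=\st^a\sz_a\st^{-a-2},\qquad g=h_\iota\check z_ah_{\iota'}^{-1}.$$
The proportions in which the right translates of the cells by $g$ meet the cells form a doubly stochastic matrix. By Birkhoff's theorem it is the expectation of a random permutation of the cells. Choose such a permutation, a uniform permutation of the color pairs preserving $\col_a$, and a uniform $b\in\mathcal B$. Given the $h_\iota$, all these choices are independent. If $x\mapsto x'$ is the resulting permutation of the sheets, then
$$(x,j(\iota)+a,\alpha_\iota)\to(x',j(\iota')+a+2,\alpha_{\iota'})$$
is a jump once the $\alpha$'s are rounded to $T_\delta$. We call the necks determined by these jumps and $b$ \emph{standard}.

On each sheet the axes of standard necks come in parallel pairs at distance about $2\ell$. One axis of each pair is an initial axis and the other a terminal axis. The rest of this section holds for every outcome of the random choices.

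\subsection{Polygons}
A \emph{chain} is a path in $\Gamma$ which takes steps forwards and jumps in either sense. We require that it never takes two jumps in a row and never returns to a sheet it has left. It spells a word in $\st,\sz,\sz^{-1}$, where the subscript of $\sz$ is the current direction. Fix a number $t_*=O_*(r^2)$, to be specified in \eqref{height}.

\begin{definition}\label{poly}
A \emph{polygon} is a closed chain $(v_i)$ with the following properties.
\begin{itemize}
\item[(P1)] It has at most $20$ vertices in each sheet, and at most $100$ vertices over the sites.
\item[(P2)] There are $g_*\in G$, $\sigma_i\in SO(S)$ and $t_i$ with $|t_i-t_*|\leq C\eta r^2$ such that
$$g_{v_i}=g_*\sigma_i\exp(t_iX_0)\,O(\sqrt\tau).$$
\item[(P3)] Let $\cC\subset S$ be the broken geodesic through the points $\sigma_io$ at which steps end. Two points of $\cC$ at distance $d\leq c\bar s$ are joined by a subarc of length at most $2d$. The measure $\bar s^k\mathcal H^1|_\cC$ is within $C\epsilon$ of the volume measure of $S$ in the bounded Lipschitz distance.
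\end{itemize}
The constants here depend only on $n$.
\end{definition}

Polygons will be built mostly from the word
$$\sw=\sz\,\st\,\sz\,\st\,\st\,\sz^{-1}\,\st\,\sz^{-1}\,\st\,\sz\,\st\,\st\,\sz^{-1}\,\st .$$
In $\mathbb G$ its product is a translation along $\Pi_S$ by a vector $V=8e_0+O(\eta)$.

\begin{lemma}\label{control}
Let $v,v'$ be vertices of the same direction in different sheets.
\begin{itemize}
\item[(1)] If $\|(g_v\sw)^{-1}g_{v'}\|\leq c_*\tau$, there is a chain from $v$ to $v'$ spelling $\sw$.
\item[(2)] For each $C_*$ there is $l$, independent of $r$, with the following property. If $\|g^{-1}g_v\|$ and $\|(g\sw^l)^{-1}g_{v'}\|$ are at most $C_*\tau$ for some $g$, there is a chain from $v$ to $v'$ spelling $\sw^l$.
\end{itemize}
The intermediate sheets can avoid any $r^{-k}$ given sheets and use only colors of the two end sheets. The vertices in them can be kept away from the sites.
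\end{lemma}

\begin{proof}
(1) Prescribe the positions of all intermediate vertices, so that the steps are known exactly. Insert a factor $y\in Z_a$ after each of the three letters $\sz_a$ of $\sw$. We claim that in $\mathbb G$ the product is a submersion in these three factors at the identity.

The image of its differential is a sum of conjugates of \eqref{za}. The corresponding axis directions are $e_a$, $z_ae_{3-a}$ and $e_{3-a}$, which are independent by Lemma \ref{rot}. Two of the conjugates already span the Heisenberg algebra. A traceless Hermitian form orthogonal to all three algebras $\mathfrak{su}(e^\perp)$ is scalar on three hyperplanes in general position, and the scalar is the same on each. A Hermitian form vanishing on $x_1=0$, on $x_2=0$ and on $x_3=0$ is zero. This proves the claim.

The implicit function theorem now gives factors with $\|y\|\leq\tau$ which lead exactly from $g_v$ to $g_{v'}$. Choose intermediate sheets realizing the resulting frames to within $\delta$. The first two jumps have different directions, so they can change the two colors in turn.

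(2) Look for intermediate frames $g\sw^i\exp(\tau Y_i)$, with $Y_i$ in the Lie algebra of $\mathbb G$. By (1) it suffices that $|Y_{i+1}-\operatorname{Ad}(\sw^{-1})Y_i|\leq c_*/2$. Since $\operatorname{Ad}(\sw)$ is unipotent, any bounded set can be steered to $0$ in a bounded number of such moves, forwards or backwards. Indeed, one removes the coordinates one at a time in a triangular basis.
\end{proof}

\begin{lemma}\label{complete}
Consider a chain whose word consists of $O_*(1)$ copies of $\sw$ and at most ten other letters. Suppose that it contains a jump, has an even number of steps, ends with a step, and has at most $50$ vertices over the sites. Then it can be completed to a polygon by a chain spelling a power of $\sw$.

The completion can avoid boundedly many given sheets and use only colors of the two end sheets. Two such chains with the same word and endpoints have a common completion.
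\end{lemma}

\begin{proof}
Cover all but volume $\epsilon$ of $S$ by finitely many disjoint cubes with $(1+\epsilon)$-bi-Lipschitz charts. In each cube take parallel segments on a grid of mesh $\bar s$, and join them in succession by U-turns. Join the cubes by disjoint arcs. This gives a closed curve of reach at least $c\bar s$ which satisfies (P3).

In $\mathbb G$, each letter is a Euclidean motion of $\Pi_S$ combined with a change of height by $0$ or $\pm A_\eta r^2$. The changes of height cancel in $\sw$. So the given chain satisfies (P2) with error $O_*(\tau)$, and the $\sigma_i$ and $t_i$ are determined by its word and by $\sigma_0$. Choose $\sigma_0$ so that $\sigma_0o$ is the midpoint of one of the segments and $\sigma_0V$ is tangent to it. The chain ends at distance $O_*(\ell)$ from there, with its frame turned by $O(\eta)$. Bend the curve within distance $\bar s/10$ so that it starts from this end, tangent to the turned vector $V$.

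Along the curve choose frames $\sigma\in SO(S)$ with $\sigma V$ tangent and with derivative $O_*(1/\bar s)$, ending at $\sigma_0$. Let the height return linearly to $t_*$. Sample at equal intervals whose length is as close as possible to $|V|\ell$. Consecutive frames $g_*\sigma\exp(tX_0)$ then differ by $\sw\,o(\tau)$. Choose vertices in new sheets within $\delta$ of these frames. Join them by Lemma \ref{control}, using (2) once at the start and (1) afterwards. Fewer than $r^{-k}$ sheets are used.

The resulting broken geodesic stays within $O_*(\ell)$ of the curve and makes an angle $O(\eta)$ with it. Hence (P3) holds.
\end{proof}

\begin{lemma}\label{span}
The polygons span $H_1(\Gamma;\R)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a cochain which vanishes on all polygons. By Lemma \ref{complete}, two chains as in that lemma with the same word and endpoints have the same $\psi$-sum.

Let $v,v'$ have the same direction and $\|g_v^{-1}g_{v'}\|\leq C_*\tau$, with $C_*$ large. By Lemma \ref{control} there are vertices $v_-,v_+$ and chains spelling $\sw^l$ from $v_-$ to both $v$ and $v'$, and from both to $v_+$. Put
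$$D(v,v')=\psi(v_-\to v')-\psi(v_-\to v)=\psi(v\to v_+)-\psi(v'\to v_+).$$
Any two choices of the incoming chains can be compared with one choice of outgoing chains in other sheets, and conversely. So $D$ is well defined. Using a common $v_-$ shows that $D(v,v')+D(v',v'')=D(v,v'')$ for nearby triples.

The frames are $\delta$-dense in $G/\Z_n$, whose fundamental group is finite. Summing $D$ along finely subdivided paths therefore gives a function $f$ on the vertices with $D(v,v')=f(v')-f(v)$. This holds whenever $\|g_v^{-1}g_{v'}\|$ is at most a fixed fraction of $C_*\tau$.

Let $v\to y$ and $v'\to y'$ be two paths which both spell $\st$, or both spell $\sz\st$. Suppose that $v,v'$ have the same direction and that their frames are within $10\delta$. Precede both paths by $\sw^l$ from a common vertex, and follow them by $\sw^l$ to a common vertex and then by one step. We get
$$\psi(v'\to y')-\psi(v\to y)=D(y,y')-D(v,v').$$
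Since $G$ is connected, $\psi-df$ thus depends only on the kind and the direction of an edge. After adding a function of the direction to $f$, it takes one value on all steps. A polygon spelling a power of $\sw$ shows that this value is $0$. A completion of $\sz\st\st$ then shows that $\psi-df$ vanishes on the jumps of either direction.
\end{proof}

A polygon with an element of $\mathcal B$ attached to each jump is a cycle in $\Gamma'$. We call this cycle \emph{liftable} if its lifts are closed.

\begin{lemma}\label{span2}
Every polygon can be made liftable, and the liftable polygons span $H_1(\Gamma';\R)$.
\end{lemma}

\begin{proof}
Orient the attached elements $b_i$ along the polygon. Liftability prescribes $\sum b_i$. There are more than $3l_0$ jumps, so any $2l_0$ of the $b_i$ may be chosen freely.

Suppose that a cochain vanishes on all liftable polygons. Fix a polygon, and let $\psi_i(b)$ be the value on its $i$-th jump. Exchanging two of the $b_i$ shows that $\psi_i-\psi_j$ is constant. The sum $\Phi=\sum_{i\leq l_0}\psi_1(b_i)$ depends only on $\sum_{i\leq l_0}b_i$, and it satisfies
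$$\Phi(b)+\Phi(b')=\Phi(b+b')+\Phi(0).$$
Since $B$ is finite, $\Phi$ is constant, and hence so is each $\psi_i$. Every jump lies on a polygon. So the cochain comes from $\Gamma$, and Lemma \ref{span} applies.
\end{proof}

\begin{proposition}\label{design}
There are a set of necks, called \emph{open}, and a set of closed lifts of polygons, called \emph{curves}, with the following properties.
\begin{itemize}
\item[(1)] In each sheet the axes of open necks are at least $\ell/2$ apart, and distinct curves are at least $2$ apart.
\item[(2)] Curves jump only through open necks. In each sheet a curve stays at distance at least $\ell/3$ from all open axes other than the two at which it enters and leaves.
\item[(3)] A unit ball in a sheet meets at most $C$ axes of necks which are open but not standard, or standard but not open.
\item[(4)] Let $Y$ be the union of the sheets and of one cylinder for each open neck. Then the curves span $H_1(Y;\R)$.
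\end{itemize}
\end{proposition}

\begin{proof}
Let $e$ be a type of color $\col$. Extend it to a chain $\sz\,\st\,e\,\st\,\sz\,\st\,\st$. The two outer jumps have the other direction, so the end sheets can be chosen without the color $\col$. Lemmas \ref{complete} and \ref{span2} give a liftable polygon $\pi_e$ whose only vertices of color $\col$ are the endpoints of $e$. Let $\mathcal P$ consist of all the $\pi_e$ and of a basis of $H_1(\Gamma';\R)$ made of liftable polygons.

The \emph{footprint} of a lifted polygon consists of the axes through its vertices, in the directions of those vertices. It also includes both axes of every standard neck that has an axis within $\ell/2$ of one of these. By (P1), a footprint has boundedly many axes in each sheet. The total size of the footprints of $\mathcal P$ is at most $r^{-C(n)}\log|B|$, with an exponent independent of $B$.

Choose lifts $\hat\pi$ of the $\pi\in\mathcal P$ one after another, so that axes of the same color in different footprints are at least $2$ apart. Each pair of axes of color $\col$ excludes boundedly many values of the $B_\col$-coordinate of the new lift. So the choice is possible when $|B_1|,\dots,|B_4|$ are large enough powers of $1/r$.

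Open all necks used by the $\hat\pi$. Also open all standard necks which have no axis within $\ell/2$ of an axis through a vertex of some $\hat\pi$. This gives (3) and the first half of (1). It also gives (2) for the $\hat\pi$.

For each open neck, of type $e$ and color $\col$, there is $b\in B_\col$ such that $\hat\pi_e+b$ jumps through it. Translation by $b$ preserves every axis of another color, so $\hat\pi_e+b$ also satisfies (2). The curves are these translates together with the $\hat\pi$. Since $B_5$ preserves all axes, we may move each curve by an element of $B_5$. If $|B_5|$ is a large enough power of $1/r$, successive choices make the curves $2$ apart.

To prove (4), take a class in $H^1(Y;\R)$ which vanishes on the curves. Represent it by a closed form that is parallel on each sheet. Its integral across a cylinder does not depend on where the cylinder is crossed. Its integrals over steps are $B$-invariant. Comparing $\hat\pi_e$ with $\hat\pi_e+b$ shows that the integral across an open neck depends only on its type.

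Every type occurs, so we obtain a cochain on $\Gamma'$. It vanishes on $\mathcal P$, and hence it is a coboundary. The steps of one sheet form a connected graph which carries all of $H_1(P)$. Therefore the parallel forms vanish, and the integrals across the necks are differences of constants attached to the sheets. So the class is zero.
\end{proof}

\section{The approximate solution and its spectrum}

In this section we insert Lawlor necks at the places chosen above. We then compare the spectrum of the resulting manifold with \eqref{limit}.

If two Legendrian submanifolds are close, one is the $1$-jet graph of a function over the other. Multiplying this function by a cutoff interpolates between them. Suppose that local models are given along a closed curve. Suppose also that neighboring models are close to each other, and that their flat ends are close to given submanifolds. Interpolating first along the curve and then at the ends gives a Legendrian submanifold which is as close to each model, up to a constant factor. We call this \emph{patching}. Closeness is measured in $C^{10}$ after rescaling.

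\subsection{Joining the sheets}
The group $Z_a$ commutes with $T_a$. So at every point of the axis of an open neck, the frames of the two sheets differ by $\sz_a\,O(\tau)$. Patch in the model $rN_\eta\times\R e_a$, with $N_\eta$ truncated at radius $L/10$. The errors at scale $r$ are $O_*(\tau L^2)\leq L^{-10k}$.

Call the result $M_1$. Its volume is polynomial. As $r\to0$ its tangent planes become equidistributed under $G$. Since $k\geq3$, we have $H_1(M_1)=H_1(Y)$.

Let $\rho$ be the distance in a sheet to the open axes. We identify the part $\rho\geq2r$ of the sheets with a part of $M_1$. We call the remaining parts of $M_1$ the cores, and put $\rho=0$ there. Let $\chi$ be a cutoff which is $0$ for $\rho\leq2r$ and $1$ for $\rho\geq3r$. The metric of a gradient graph differs from the flat metric by the square of the Hessian. Hence, with derivatives at scale $r$,
\begin{equation}\label{metric}
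|g_{M_1}-g_P|\leq C\jb{\rho/r}^{-2k},\qquad\theta_{M_1}=\Theta+O(L^{-10k}).
\end{equation}
Here $\Theta=O(L^{-k})$ is the angle of the truncated models, transplanted to the sheets so as to be invariant along each axis. Both differences, and $\Theta$, vanish for $\rho\geq\ell/9$.

\subsection{Attaching the spheres}
Truncate $N$ at radius $K$, and let $I_K=O(1)$ be the integral of its angle over the end asymptotic to $\Pi_S$. Put
\begin{equation}\label{height}
\bar\theta=-I_K\bar\kappa\br^2,\qquad t_*=\bar\theta/n-A\br^2 .
\end{equation}
To a curve we associate the sphere $e^{i\bar\theta/n}g_*S$, whose angle is $\bar\theta$. We regard $\cC$ as lying in this sphere.

In $M_1$, let the curve cross each neck along a lift of the line $\R e_0$, so that it avoids the rim. We use (P2) and the description of $N_\eta$. Within distance $cr$ of the curve, $M_1$ is locally the $1$-jet graph of a function of size $O(\eta r^2)$, at scale $r$, over a copy of $\Pi$. The sphere is the corresponding copy of $\Pi_S$ at relative height $A\br^2$, up to a smaller error. At a corner the two copies of this pair differ by a rotation $I+O(\eta)$.

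At scale $\br$ all these discrepancies are $O(\eta\epsilon^{-2})=O(\epsilon^{0.1})$, with constants depending on $K$. So we can patch in the truncated model $\br N\times\R e_0$ along the whole curve. We call the inserted piece a \emph{tube}.

Do this for any subset of the curves, and call the result $M$. All estimates below are independent of the subset. The complement of a circle in $S$ is simply connected. By van Kampen's theorem,
\begin{equation}\label{H1}
H_1(M;\R)=H_1(M_1;\R)/\operatorname{span}\{\text{the chosen curves}\}.
\end{equation}

On a sphere and near its curve, let $d$ be the distance in $\C^n$ to $\cC$. Let $\bar\chi$ be a cutoff which is $0$ for $d\leq2\br$, and $1$ for $d\geq3\br$ and away from the curves. On each side of a tube, the metric differs from that of the sphere or of $M_1$ by $O(\jb{d/\br}^{-2k})$. They agree for $d\geq2K\br$. We call the region $2\br\leq d\leq cr$ on the side of $M_1$ the \emph{collar}.

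Consider the measures
$$\mathfrak m=r^{-2}\jb{\rho/r}^{-k-2}d\mu\ \text{ on the sheets},\qquad\bar{\mathfrak m}=\br^{-2}\jb{d/\br}^{-k-2}d\mu\ \text{ on the spheres}.$$
We use the separation of the sites, Proposition \ref{design}(3) and (P3). For a ball $\mathbf B_R$ of radius $R\leq1$ they give
\begin{equation}\label{mass}
\mathfrak m(\mathbf B_R)\leq C(n)(r^{k-2}R+\kappa R^k),\qquad\bar{\mathfrak m}(\mathbf B_R)\leq C(n)(\br^{k-2}R+\bar\kappa R^m).
\end{equation}

\subsection{The spectrum}
We extend functions across the removed neighborhoods of axes and curves by the usual local extension operators. This multiplies the energy by at most $C(n)$. Take triangulations of $P$ and $S$ of mesh $\beta$ with uniformly nondegenerate simplices, and lift the first to the sheets. Let $u_\beta$ be the step function given by the means of $u$ on the simplices.

\begin{lemma}\label{trace}
Let $\mathfrak n$ be a measure on a sheet or a sphere such that $\int_{\mathbf B_{2\beta}(y)}|y-y'|^{2-m}d\mathfrak n(y')\leq\Lambda$ for all $y$. Then
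$$\int|u-u_\beta|^2d\mathfrak n\leq C(n)\Lambda\int|\nabla u|^2 .$$
\end{lemma}

\begin{proof}
We have $|u-u_\beta|\leq C\,\mathcal I|\nabla u|$, where $\mathcal I$ has kernel $|y-y'|^{1-m}$ cut off at distance $\beta$. The kernel of $\mathcal I\mathcal I^*$ is at most $C|y-y'|^{2-m}$, cut off at distance $2\beta$. Apply Schur's test on $L^2(\mathfrak n)$.
\end{proof}

On $M_1$ and $\tilde M_1$ we normalize the volume to be one.

\begin{proposition}\label{compact}
For $r\leq r_0(\kappa)$ the random choices can be made so that the following holds. Let $\kappa_i\to\infty$ and $r_i\leq r_0(\kappa_i)$, and let $u_i$ be bounded in $H^1(\tilde M_1)$. Then, along a subsequence, there is $U\in L^2(\Sp)$ such that
$$\|u_i-U'\|_{L^2(\tilde M_1)}\to\|U-U'\|_{L^2(\Sp)}\quad\text{for all }U'\in C(\Sp),$$
and
$$\mathcal E(U)\leq\liminf\int|\nabla u_i|^2 .$$
In the last integral one may omit the $\ell$-neighborhoods of the open axes and of the curves.
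\end{proposition}

\begin{proof}
\emph{Step 1: the choice.} Put $\beta=1/\kappa$. For a step function $u$ on the sheets of $\tilde M_1$, let $\mathcal Q(u)$ be the mean of $|u(y)-u(y')|^2$ over corresponding points $y,y'$ on the axes of all standard necks, open or not. This form is an average of independent random forms, one for each pair of sites. Each is bounded by $C_*\|u\|_2^2$.

We use the matrix Hoeffding inequality \cite{Tropp}. It says that the mean of $l$ independent centered Hermitian $D\times D$ matrices of norm at most $R$ has norm at least $t$ with probability at most $2De^{-lt^2/8R^2}$. Here $l\geq1/r$ and $D$ is polynomial. So we can fix an outcome for which
$$|\mathcal Q(u)-\mathbb E\mathcal Q(u)|\leq\beta\|u\|_2^2\quad\text{for all step functions }u.$$

\emph{Step 2: the expected form is small.} Write $u=u_i$. The Poincar\'e inequality on pieces of length $r$ of a neck compares $u$ on its two annuli $2r\leq\rho\leq3r$. In the mean over open standard necks, the squared difference is at most $C(\eta)s^{k-1}r^{2-k}=C(\eta)/\kappa$.

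By \eqref{mass}, Lemma \ref{trace} applies to $\mathfrak m/\kappa$ with $\Lambda=C(\kappa^{-1}+\beta)$. So we may replace $u$ by $u_\beta$ at a cost $O(\beta)$. The $\mathfrak m/\kappa$-mass of a simplex is at most $C/\beta$ times its volume. Hence moving the points of evaluation by $O(\ell)$ also costs $O(\beta)$. The standard necks that are not open contribute $o(1)$, by Proposition \ref{design}(3). Thus $\mathcal Q(u_\beta)\to0$, and so $\mathbb E\mathcal Q(u_\beta)\to0$. The same estimates show that the $L^2$ mass of $u$ on the cores tends to $0$.

For functions $f,f'$ on $B$ with means $\bar f,\bar f'$, the choice of $\mathcal B$ gives
$$\operatorname*{mean}_{b\in\mathcal B}\|f-f'(\cdot+b)\|^2\geq|\bar f-\bar f'|^2+\tfrac12\|f-\bar f\|^2+\tfrac12\|f'-\bar f'\|^2 .$$
So we may replace $u_\beta$ by its average over $B$. Regard this average as a function $u(g,\col,y)$ of $g\in G$, the color pair $\col$ and $y\in P$. It is constant in $g$ on each lifted cell.

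Write $\approx$ for equality up to an error which tends to $0$ in mean square over all variables. Since $T_a$ commutes with $\check z_a$, the position along an axis can be absorbed in $h_\iota$ and $h_{\iota'}$. Then $\mathbb E\mathcal Q\to0$ says that, for $a=1,2$,
\begin{equation}\label{rel}
u(gh_\iota^{-1},\col,h_\iota o)\approx u(g\check z_ah_{\iota'}^{-1},\col',h_{\iota'}o).
\end{equation}
Here $\iota$ and $g$ are uniform, $h_\iota$ and $h_{\iota'}$ are independent variables with their original laws, and $\col,\col'$ are uniform subject to $\col_a=\col'_a$.

\emph{Step 3: compactness.} The right side of \eqref{rel} involves neither $h_\iota$ nor $\col_{3-a}$. Using both values of $a$, we find functions $U_\iota$ on $G$ with
$$u(g,\col,h_\iota o)\approx U_\iota(gh_\iota),\qquad U_\iota(g)\approx U_{\iota'}(g\check z_a).$$
Let $\operatorname{var}(\gamma)$ be the root mean square of $U_\iota(g\gamma)-U_\iota(g)$ over $\iota$ and $g$. It is subadditive. The law of $h_\iota$ is invariant under right translation by $T\times SO(k-1)$. Together with the energy bound this gives, uniformly in $\gamma$,
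$$\operatorname{var}(\gamma)=o(1)\ \text{ on }SO(k-1),\qquad\operatorname{var}(\gamma)\leq C|\gamma-I|+o(1)\ \text{ on }T.$$
Also $\operatorname{var}(\check z_a\gamma\check z_a^{-1})=\operatorname{var}(\gamma)+o(1)$, and $\check z_a\to z_a$.

Conjugate the Lie algebra of $T$ by words in $z_1^{\pm1},z_2^{\pm1}$ and $SO(k-1)$. By Lemma \ref{rot}(3) the conjugates span an $SU(m)$-module. This module contains all the $X_v$, so it generates $\mathfrak{su}(n)$. Hence the product map of finitely many such conjugates of $T$ is a submersion somewhere. By analyticity it is a submersion at points arbitrarily close to the identity.

Therefore, for each $t>0$, products of a fixed number of conjugates of elements of $T$ of size at most $t$ cover a neighborhood of $I$ in $G$. This persists when $z_a$ is replaced by $\check z_a$. On that neighborhood $\operatorname{var}\leq C(\eta)t+o(1)$.

Average over a small conjugation invariant ball in $G$. The law of $h_\iota o$ gives each simplex a mass comparable to its volume. So $u$ is within $C(\eta)t+o(1)$ of its mollification in $g$. The energy bound controls mollification in $y$. Thus a subsequence converges in $L^2(G\times P)$ to a function $u_\infty$, which does not depend on $\col$.

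\emph{Step 4: the limit.} Any limit law of $(h_\iota,h_{\iota'})$ has a density bounded above and below on $(T\times SO(k))^2$. Approximating $u_\infty$ by continuous functions, we may pass to the limit in \eqref{rel}. It follows that $u_\infty(gh^{-1},ho)$ does not depend on $h$, and that as a function of $g$ it is invariant under $z_1,z_2$ and $SO(k-1)$. By Lemma \ref{rot}(3), $u_\infty(g,y)=U(gy)$ for a function $U$ on $\Sp$.

On average over $SU(m)$, a Lagrangian plane carries half of the squared length of a vector of $\C^m$. So the energy of $u_\infty$ along $P$ equals $\mathcal E(U)$. The inequality follows by weak lower semicontinuity, since the omitted sets have measure tending to $0$.
\end{proof}

\begin{lemma}\label{sphere}
Let $S'\subset M$ be one of the spheres together with its tube up to the collar $\mathcal A$. Then
$$\bar\kappa\int_{S'}u^2+\int_{\mathcal A}\frac{u^2}{d^2}\leq C(n)\Big(\int_{S'\cup\mathcal A}|\nabla u|^2+r^{-2}\int_{\mathcal A\cap\{d\geq cr/2\}}u^2\Big).$$
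The last term can be dropped if $u$ vanishes on the outer boundary of $\mathcal A$. In general, the sum of the right sides over all spheres is at most $C(n)\int_M(|\nabla u|^2+u^2)$. The same holds on $\tilde M$.
\end{lemma}

\begin{proof}
The bound for the second term on the left is Hardy's inequality in codimension $k\geq3$. With the Poincar\'e inequality across the tube, it bounds $\br^{-2}\int u^2$ over the annulus $2\br\leq d\leq3\br$ in the sphere.

Let $\mathfrak n$ be $\bar\kappa^{-1}\br^{-2}$ times the volume measure of this annulus, and put $\beta=\bar\kappa^{-1/2}$. By \eqref{mass}, Lemma \ref{trace} applies with $\Lambda=C(n)/\bar\kappa$. By (P3), $\mathfrak n$ gives each simplex a mass comparable to its volume. Thus
$$\int_Su^2\leq C(n)\int u^2d\mathfrak n+C(n)\bar\kappa^{-1}\int_S|\nabla u|^2,$$
which bounds the first term.

For the sum, use the Poincar\'e inequality along the curves to move the last integral out of the cores. Then apply Lemma \ref{trace} with $\beta=1$ to $r^{-2}$ times the volume measure of the $r$-neighborhood of the curves in the sheets. Its potential is bounded by Proposition \ref{design}(1).
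\end{proof}

\begin{corollary}\label{spec}
Fix a class. Let $\lambda_i$ be the eigenvalues of $-\Delta$ on $\tilde M$ in this class, and let $\lambda_i^\infty$ be those of $\mathcal E$. Then $\lambda_i\geq\min(\lambda_i^\infty,3n)-\frac14$ for all $i$.
\end{corollary}

\begin{proof}
Only finitely many $i$ need to be considered. Let $u$ have Rayleigh quotient at most $3n$. By Lemma \ref{sphere}, the sets $S'$ carry at most a fraction $C(n)/\bar\kappa$ of its mass. Restrict $u$ to the rest of $\tilde M$ and extend it to $\tilde M_1$.

Suppose the assertion fails along a sequence with $\kappa\to\infty$. Apply Proposition \ref{compact} to the first $i$ eigenfunctions. We obtain an $i$-dimensional space on which the Rayleigh quotient of $\mathcal E$ is at most $(1+C(n)/\bar\kappa)\limsup\lambda_i$. For large $\bar\kappa$ this contradicts the min-max principle.
\end{proof}

\section{Closed Lagrangian F-stable self-shrinkers}

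In this section we deform $M$ to a minimal Legendrian submanifold and prove Theorem \ref{main}.

The manifolds $M_1$ and $M$ have uniformly bounded geometry at the scale
$$\varrho=\min\{\br,\ \eta^2r+\operatorname{dist}(\cdot,\text{rims})\}.$$
Let $|f|_*(y)$ be the scale invariant $C^{0,1/2}$ norm of $f$ on the ball of radius $\varrho(y)/2$ about $y$. Put
$$[u]=\varrho^{-1}|\nabla u|_*+|\nabla^2u|_* .$$

Moser's argument along the normal geodesics gives a Lagrangian neighborhood of radius $c\varrho$ for the projection of $M$ to $\C P^m$. Lifting it, we obtain a Legendrian immersion $F_u$ for each $u$ with $[u]\leq c$. Its angle is
\begin{equation}\label{quad}
\theta_u=\theta_M+\cL u+Q(u),\qquad|Q(u)-Q(u')|_*\leq C([u]+[u'])[u-u'],
\end{equation}
with $Q(0)=0$. The term $Q$ involves only the derivatives of $u$, because adding a constant to $u$ acts by the Reeb flow.

Put $\mu=k-2.1$. We use three weights, each extended by zero outside its region. Let $\rho'$ be the distance in a sheet to the curves, with $\rho'=\infty$ on the cores. On $M_1$ put
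$$\omega_1=L^{-1}\big(\jb{\rho/r}^{-k-2}+L^{-2}\jb{\rho'/\ell}^{-k-2}+r^2\big).$$

Let $\Omega_2\subset M_1$ consist of the points within intrinsic distance $\ell/100$ of a chosen curve at which $d<c_*\ell$. We have $\Pi\cap\Pi_S=\R e_0$ and $z_ae_0\neq e_0$. So we can take $c_*$ so small that $d=c_*\ell$ on $\partial\Omega_2$. On $\Omega_2$ put
$$\omega_2=\vartheta\epsilon^{\mu+2}\jb{d/r}^{-\mu-2}.$$

Let $\Omega_3\subset M$ be the union of the sets $S'\cup\mathcal A$, and put
$$\omega_3=\vartheta\big(\jb{d/\br}^{-k-2}+\br^2\big)\ \text{ on }S',\qquad\omega_3=\vartheta\jb{d/\br}^{-\mu-2}\ \text{ on }\mathcal A .$$

On $M$ let $\omega=\omega_1+\omega_2+\omega_3$ and $\|f\|_\omega=\sup|f|_*/\omega$. Near $\partial\Omega_3$ the weights $\omega_3$ and $\omega_2$ are comparable. On $\Omega_2$ we have $\omega_1\geq cL^{-3}$, which dominates $\omega_2$ near $\partial\Omega_2$. So $\omega$ varies by a bounded factor at scale $\varrho$. Also $\omega\leq C\vartheta$.

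\begin{lemma}\label{lin1}
If $|f|_*\leq\omega_1$ on $M_1$, there are a function $u$ and $q\in\cK$, both linear in $f$, such that
$$\cL u=f+q,\qquad|u|+|q|\leq L^{-1/2}r^2,\qquad[u]^2\leq L^{-1/2}\omega_1 .$$
\end{lemma}

\begin{proof}
\emph{Step 1: unweighted estimates.} Suppose that $u\perp\cK$ and $\cL u=f'+q$ with $q\in\cK$. Pairing with $q$ gives $\|q\|_2\leq C(\|u\|_{H^1}+\|f'\|_2)$.

We claim that $\|u\|_{H^1}\leq C_*\|f'\|_2$ if $\kappa$ is large. Otherwise take a sequence with $\kappa\to\infty$, $\|u\|_{H^1}=1$ and $f'\to0$. Integrating the equation shows that the mean of $u$ tends to $0$. Pairing it with $u$ shows that $\int(|\nabla u|^2-2nu^2)\to0$. Proposition \ref{compact} gives $U\neq0$ of class $0$, orthogonal to $1$ and $\cK$, with $\mathcal E(U)\leq2n\|U\|_2^2$. This contradicts \eqref{limit}. By the Fredholm alternative, $u$ and $q$ exist for every $f'$.

Fix $p<\infty$. Let $E$ be the integral operator on $M_1$ whose kernel is the heat kernel of $\Sp/\Z_n$ at a small fixed time. The operator $(1-E)(1-\Delta)^{-1}$ has norm at most $3$ on $L^\infty$. By Proposition \ref{compact}, its norm on $L^2$ is as small as we like if the time is small and $\kappa$ is large. By interpolation the same is true on $L^p$. Now
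$$u=Eu+(1-E)(1-\Delta)^{-1}\big((2n+1)u-f'-q\big)$$
and $\|Eu\|_\infty\leq C_*\|u\|_2$. Hence $\|u\|_p\leq C_*\|f'\|_p$.

The volume of $M_1$ is polynomial. So local estimates at scale $r$ give $\|u\|_\infty\leq C_*r^{-C(n)/p}\|f'\|_\infty$. We choose $p=p(n)$ so that
\begin{equation}\label{sup}
\|u\|_\infty+\|q\|_\infty\leq C_*L^{1/5}\|f'\|_\infty .
\end{equation}

\emph{Step 2: smoothing the source.} Put $w=L^{-1}r^2$, $u'=(\Lambda-\Delta)^{-1}f$ and $U=\sup|u'|$, where $\Lambda$ is a large constant. Schauder estimates and \eqref{metric} give
$$|(\Lambda-\Delta_P)(\chi u')|\leq C_*\big(\omega_1+Ur^{-2}\jb{\rho/r}^{-k-2}\big).$$
The Green function of $\Lambda-\Delta_P$ on a sheet is at most $C|y-y'|^{2-m}e^{-c\sqrt\Lambda|y-y'|}$. Summing over dyadic annuli with \eqref{mass}, we get
$$|\chi u'|\leq C_*w+C_*U\big(\jb{\rho/r}^{2-k}+\Lambda^{-1/2}\big),$$
with $C_*$ independent of $\Lambda$. So $|u'|\leq C_*w+U/2$ for $\rho\geq R_0r$, if $R_0$ and $\Lambda$ are large.

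For $\rho\leq R_0r$, the squared ambient distance to the axis has Laplacian at least $k$. The maximum principle extends the bound to this region, with a larger $C_*$. Hence $U\leq C_*w$.

\emph{Step 3.} Apply Step 1 to $f'=(\Lambda+2n)u'$, and subtract $u'$ from the solution. This gives $\cL u=f+q$ with $|u|+|q|\leq C_*L^{1/5}w$. As in Step 2, $|\Delta_P(\chi u)|\leq C_*L^{1/5}\omega_1$. Integrating against $|y-y'|^{1-m}$ and using \eqref{mass}, we obtain
$$|\nabla u|\leq C_*L^{1/5}w\big(r^{-1}\jb{\rho/r}^{1-k}+\ell^{-1}\jb{\rho'/\ell}^{1-k}+|\log r|\big).$$
On the cores this follows from local estimates. Apply Schauder estimates to $u$ minus a constant. They give $[u]^2\leq C_*L^{-3/5}|\log r|^2\omega_1$.
\end{proof}

\begin{lemma}\label{lin2}
Let $i\in\{2,3\}$ and $|f|_*\leq\omega_i$. Then $\cL u=f$ has a unique solution on $\Omega_i$ with zero boundary values. It satisfies $[u]^2\leq C\vartheta\omega_i$ away from the boundary. Moreover
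$$|u|\leq C\vartheta\epsilon^{\mu+2}r^2\jb{d/r}^{-\mu}\quad\text{if }i=2.$$
If $i=3$, then $|u|\leq C\vartheta\br^2$ on $S'$ and $|u|\leq C\vartheta\br^2\jb{d/\br}^{-\mu}$ on $\mathcal A$.
\end{lemma}

\begin{proof}
We first construct a barrier. Let $r_1\in\{r,\br\}$ and $D=(r_1^2+|x-y|^2)^{1/2}$. On any $m$-dimensional submanifold of $\C^n$,
$$\Delta D^{-\mu-1}\leq-(\mu+1)(m-3-\mu)D^{-\mu-3}+(\mu+1)|H|D^{-\mu-2},$$
and $m-3-\mu=0.1$. Cut off $r_1^\mu D^{-\mu-1}$ at $|x-y|\sim\ell$, integrate over $y\in\cC$, and call the result $\Psi$. By (P3), wherever $d/\ell$ and $|H|(r_1+d)$ are small,
\begin{equation}\label{barrier}
c\jb{d/r_1}^{-\mu}\leq\Psi\leq C\jb{d/r_1}^{-\mu},\qquad-\cL\Psi\geq cr_1^{-2}\jb{d/r_1}^{-\mu-2}.
\end{equation}
These conditions hold on $\Omega_2$ with $r_1=r$. They hold on the tubes and collars with $r_1=\br$.

For $i=2$, the maximum principle gives existence and the bound on $u$. Since $\varrho\geq\eta^2r$, Schauder estimates give
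$$[u]^2\leq C\vartheta\,\epsilon^{\mu+2}\eta^{-8}\,\omega_2=C\vartheta\,\epsilon^{k-16.9}\,\omega_2\leq C\vartheta\omega_2 .$$
This is where we need $n\geq19$.

For $i=3$ consider one component. By Lemma \ref{sphere}, $-\cL$ is coercive there, so $u$ exists. On $\mathcal A$ use Hardy's inequality, and on the sphere use Lemma \ref{trace} for $\bar{\mathfrak m}$. They give $\int\omega_3|u|\leq C\vartheta\br^2\|\nabla u\|_2$. Hence $\|u\|_2\leq C\vartheta\br^2$.

Put $U=\sup|u|+\vartheta\br^2$. On the sphere,
\begin{equation}\label{onS}
|\Delta_S(\bar\chi u)|\leq CU\big(\br^{-2}\jb{d/\br}^{-k-2}+1\big).
\end{equation}
Green's representation on balls of radius $\beta$ and \eqref{mass} give
$$|\bar\chi u|\leq CU\big(\jb{d/\br}^{2-k}+\beta^2\big)+C(\beta)\|u\|_2 .$$
So $|u|\leq U/4+C\vartheta\br^2$ on the part $d\geq R_0\br$ of the sphere, for suitable $\beta$ and $R_0$. On the rest of the component apply the maximum principle for $\Delta$ with \eqref{barrier}. The term $2nu$ contributes $o(U)$ as $r\to0$. We conclude that $U\leq C\vartheta\br^2$. Comparison with $\Psi$ now gives the decay on $\mathcal A$.

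Finally, \eqref{onS} and \eqref{mass} give $|\nabla u|\leq C\vartheta(\br\jb{d/\br}^{1-k}+\br^2)$ on $S'$. Schauder estimates at the scale $\varrho=\br$ give the bound on $[u]$.
\end{proof}

\begin{proposition}\label{inverse}
There is a linear operator $\mathcal G$ on $M$ such that $\cL\mathcal Gf-f\in\cK$ and
$$[\mathcal Gf]\leq C\sqrt{\vartheta\omega}\,\|f\|_\omega,\qquad|\mathcal Gf|\leq r^2\|f\|_\omega .$$
\end{proposition}

\begin{proof}
Let $\|f\|_\omega\leq1$. By a partition of unity write $f=f_1+f_2+f_3$ with $|f_i|_*\leq C\omega_i$. We can arrange that $f_1$ and $f_2$ vanish on the spheres and tubes.

Solve for $f_3$ on $\Omega_3$, and cut off the solution at $d\sim cr/2$ on the collars. By interior estimates at scale $r$, the error is at most $C\vartheta\epsilon^{\mu+2}\leq C\omega_2$. Absorb it in $f_2$, solve on $\Omega_2$, and cut off at $d\sim c_*\ell/2$. The error is now at most $C_*L^{-\mu}\leq\omega_1$. Absorb it in $f_1$ and apply Lemma \ref{lin1}.

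Transfer the last two solutions from $M_1$ to $M$ by multiplying them by $\bar\chi$. This causes an error on the tubes of size at most $C\vartheta\epsilon^\mu+C_*L^{-1/2}$. On the spheres the missing term $q$ is an error of size $CL^{-1/2}r^2$. For small $\epsilon$ and $r$ the total error is at most $\omega_3/2$. A Neumann series gives $\mathcal G$.
\end{proof}

The truncation errors in $\theta_M$ are not bounded by $\omega$, but they cancel on average. We remove them by a first correction.

\begin{lemma}\label{first}
There is a function $u_0$ on $M$ with $|u_0|\leq r^2$, $[u_0]^2\leq\vartheta\omega$ and $\|\theta_M+\cL u_0\|_\omega\leq\frac12$.
\end{lemma}

\begin{proof}
On the sheets solve $(1-\Delta_P)\varphi=\Theta$. The part of $\Theta$ around one axis has mass $O(r^k)$ per unit length. For a pair of standard axes the two masses are opposite, up to an error $O(\ell r^k)$. So at distance $R\geq cs$ the pair contributes $O(r^k\ell R^{1-k})$ to $\varphi$ and $O(r^k\ell R^{-k})$ to $\nabla\varphi$. A unit ball meets boundedly many unpaired axes. Summing over the sites gives
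$$|\varphi|\leq C_*r^2L^{2-k},\qquad|\nabla\varphi|\leq C_*\big(r^k(\rho+\ell)^{1-k}+r^2\ell/s\big).$$
By \eqref{metric}, both $[\chi\varphi]^2$ and $|\theta_{M_1}+\cL(\chi\varphi)|_*$ are at most $C_*L^{5-k}\omega_1$.

In the rest of the proof, $o(1)$ refers to $r\to0$ followed by $\epsilon\to0$. On a sphere put $\bar\Theta=\bar\chi(\theta_M-\bar\theta)$. This function is $O(K^{-k})$ and is supported in $d\leq2K\br$. Its mass per unit length of $\cC$ is $(I_K+o(1))\br^k$. By (P3) and \eqref{height}, the measure $\br^{-2}(\bar\Theta+\bar\theta)d\mu$ tends weakly to $0$.

Solve $(1-\Delta_S)\bar\varphi=\bar\Theta+\bar\theta$, and split the Green integral at a small fixed distance. Use weak convergence for the far part, and the separation in (P3) for the near part. We get
$$|\bar\varphi|\leq(CK^{2-k}+o(1))\br^2,\qquad|\nabla\bar\varphi|\leq C\br^k(d+K\br)^{1-k}+o(1)\br^2 .$$

Put $u_0=\bar\chi\chi\varphi$ on the side of $M_1$ and $u_0=\bar\chi\bar\varphi$ on the spheres. On $S'$, both $[u_0]^2$ and $|\theta_M+\cL u_0|_*$ are at most $(CK^{4-k}+o(1))\omega_3/\vartheta$. On the other side of a tube the remaining angle is $O(K^{-k})$ and is supported in $d\leq2K\br$. It is therefore at most $CK^{-0.1}\omega_3/\vartheta$. The cutoff of $\chi\varphi$ there contributes $o(1)\omega_3$. It remains to take $K$ large.
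\end{proof}

\begin{proposition}\label{exact}
There is a smooth function $u$ with $[u]\leq C\vartheta$ and $|u|\leq2r^2$ such that $F_u$ is a minimal Legendrian immersion with angle $0$.
\end{proposition}

\begin{proof}
Consider the map
$$f\mapsto-(\theta_M+\cL u_0)-Q(u_0+\mathcal Gf)$$
on the ball $\|f\|_\omega\leq1$. By \eqref{quad}, Proposition \ref{inverse} and Lemma \ref{first}, the last term has norm and Lipschitz constant at most $C\vartheta$. So the map is a contraction. At its fixed point, $u=u_0+\mathcal Gf$ satisfies $\theta_u=q\circ F_0$ for some $q\in\cK$. By elliptic regularity $u$ is smooth.

We remove $q$ by the usual balancing argument. The motion generated by $q$ preserves volume, so the first variation formula gives
$$\int_M\nabla(q\circ F_0)\cdot\nabla(q\circ F_u)=0$$
in the metric of $F_u$. The two gradients differ by at most $C\vartheta\sup_\Sp|q|$. The spheres have total volume at most $C\operatorname{vol}(M_1)$, by Proposition \ref{design}(1). By the equidistribution of $M_1$, the mean of $|\nabla(q\circ F_0)|^2$ is therefore at least $c\sup_\Sp|q|^2$. Hence $q=0$.
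\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number of open necks minus the number of sheets tends to infinity as $r\to0$, and so does $b_1(M_1)$. By Proposition \ref{design}(4) and \eqref{H1}, we can choose the subset of curves so that $b_1(M)=b-1$. Let $F:\tilde M\to\Sp$ be the lift of the immersion in Proposition \ref{exact}. Its angle is constant, so the holomorphic volume form of $\C^n$ orients $\tilde M$. The group $\Z_n$ preserves this orientation.

Put $\Sigma=(S^1\times\tilde M)/\Z_n$, where $\zeta$ acts by $(e^{it},y)\mapsto(\zeta^{-1}e^{it},\zeta y)$. Immerse $\Sigma$ in $\C^n$ by
$$(e^{it},y)\mapsto\sqrt{2n}\,e^{it}F(y).$$
This immersion is Lagrangian, with metric $2n(dt^2+g_{\tilde M})$. It is minimal in the sphere of radius $\sqrt{2n}$, so $H=-\frac12x$ and $\Delta_f=\Delta$. The manifold $\Sigma$ is closed and orientable, and $b_1(\Sigma)=1+b_1(M)=b$. Its entropy is at least $c\operatorname{vol}(\Sigma)$, which tends to infinity as $r\to0$.

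The eigenfunctions on $\Sigma$ are spanned by products $e^{ijt}f$, where $f$ has class $j$ and $-\Delta f=\lambda f$. The eigenvalue of such a product is $(j^2+\lambda)/2n$. Passing from $F_0$ to $F_u$ changes the metric by $O(\vartheta)$. So Corollary \ref{spec} holds for $F$ with $\frac12$ in place of $\frac14$.

In \eqref{limit}, the bidegrees with $p+q\geq3$ have eigenvalue at least $3m>2n+1$. The others have class $0$, $\pm1$ or $\pm2$. Since $(n-2)^2>2n$, the inequality $j^2+\lambda\leq2n$ forces $|j|\leq2$. There are three cases.
\begin{itemize}
\item If $j=\pm2$, then $j^2+\lambda\geq4+2m-\frac12>2n$.
\item If $j=\pm1$, there are at most $n$ eigenvalues $\lambda\leq2n$. They are accounted for by the complex coordinates, or their conjugates, which have $\lambda=m$.
\item If $j=0$, there are at most $n^2$ eigenvalues $\lambda\leq2n$. They are accounted for by the constants, with $\lambda=0$, and by $\cK$, with $\lambda=2n$.
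\end{itemize}
These functions remain linearly independent on $\tilde M$, because its image becomes dense in $\Sp$ as $r\to0$. This gives the stated spectrum, and in particular $\Sigma$ is connected. By Theorem \ref{LZ}(3), $\Sigma$ is Hamiltonian F-stable.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
For Corollary \ref{cor1}, take $b=1$ and apply Theorem \ref{LZ}(2).

For Corollary \ref{cor2}, write a closed $1$-form on $\Sigma$ as $\alpha+du$ with $\alpha$ harmonic. Let $y$ and $h$ be the variations of $x_0$ and $t_0$. By \cite[Sections 3 and 4]{LZ}, $F''$ is a positive multiple of
$$\int_\Sigma\Big(|\Delta u|^2-|du|^2-du(Jy^\perp)-\tfrac12|y^\perp|^2\Big)-\int_\Sigma|\alpha+h\alpha_H|^2,$$
where $\alpha_H\neq0$ is the mean curvature form, which is harmonic. The maximum of the first integral over $y$ is nonnegative by Hamiltonian F-stability. The maximum of the remaining term over $h$ is a quadratic form in $\alpha$ of index $b-1$.
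\end{proof}

\end{document}
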